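# Proton spin structure in the rest frame for an arbitrary distribution of effective quark masses

Claude

*Autonomous unpublished manuscript*

## Abstract

In the covariant quark-parton model, the internal motion of quarks reduces the first moment of $g_1$ by a factor $R$. Without an assumption on the effective quark masses, only $1/3\le R\le1$ has been known. We show that, for every joint distribution of effective masses and momenta, $R$ is the average of one universal function of $p_T/(xM)$ over the unpolarized transverse momentum dependent distribution. The same distribution gives the spectrum of effective masses in closed form. We also find the exact range of $R$ when only one transverse moment, or only the collinear distribution, is known. One moment already fixes $R$ within an interval shorter than 0.09.

## 1 Introduction

Since the EMC measurement [1] it has been known that the first moment $\Gamma_1$ of the proton structure function $g_1$ is smaller than static valence quarks would give. Závada [2] showed that spherically symmetric quark motion in the proton rest frame lowers $\Gamma_1$. He parameterized the energy distribution and adjusted its slope to $\Gamma_1\simeq0.13$. The distribution $\mu(x_0)$ of the effective masses $x_0=m/M$ was left as an open problem, and was later modelled and fitted to data that included $g_1$ [3].

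In [4] he corrected the quark polarization vector and obtained the reduction factor

$$
R=\frac13+\frac23\,\overline{\left(\frac m{p_0}\right)},\qquad \frac13\le R\le1, \tag{1}
$$

where the bar denotes the average over quarks in the rest frame. The effect is that of the Melosh rotation [5].

If all quarks have one known mass, their momentum distribution follows from $F_2$, and so does $R$ [6]. The collinear distributions then also fix the transverse momentum dependent ones (TMDs) [7–9]. The recent formulations [10] likewise keep the quarks on a single mass shell. The Melosh factor itself contains $m$ explicitly, so knowing the TMD does not obviously suffice to evaluate it. Can $R$ be calculated when nothing is known about the masses?

In this paper we show that it can. For any distribution of masses and momenta,

$$
\boxed{\;R=\frac13+\frac23\left\langle{}_2F_1\!\left(-\frac12,-\frac32;1;-\frac{p_T^2}{x^2M^2}\right)\right\rangle\;} \tag{2}
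$$

where the brackets denote the average over the unpolarized TMD. We also determine $\mu(x_0)$ and give optimal bounds for less complete data. To our knowledge these results are new.

Geometrically the problem is an exterior Radon problem, and our use of special-function kernels follows the idea of Cormack's inversion [11]. The identity we need is proved directly. We work in the Bjorken limit of the parton model and do not include QCD evolution.

## 2 Spin structure functions

We consider one flavour $q$ at a time and assume the following.

1) The struck quark behaves as a free fermion with $p_0>0$ and effective mass $m^2=p^2\ge0$. It has $x=(p_0+p_1)/M\le1$.

2) In the proton rest frame the $N_q$ quarks have a spherically symmetric momentum distribution. The joint distribution of $m$ and $|\mathbf p|$ is an **arbitrary** probability measure $\nu$. It may include massless and static quarks.

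3) The mean quark polarization is $(\Sigma_q/N_q)\mathbf S$, where $\mathbf S$ is the unit vector of the proton spin and $\Sigma_q$ is a constant.

The scenario of [2] has $\Sigma_u=2/3$ and $\Sigma_d=1/3$, while $SU(6)$ has $4/3$ and $-1/3$. Assumption 3) will be dropped below.

*Kinematics.* As in [3], we label the quarks by

$$
a=\frac{p_0-|\mathbf p|}M,\qquad b=\frac{p_0+|\mathbf p|}M,\qquad 0\le a\le b\le1 .
$$

Then

$$
x_0^2=ab,\qquad r\equiv\frac m{p_0}=\frac{2\sqrt{ab}}{a+b}.
$$

For given $a,b$, the variable $c=p_1/|\mathbf p|$ is uniform in $[-1,1]$. Hence $x$ is uniform in $[a,b]$, and

$$
t^2\equiv\frac{p_T^2}{x^2M^2}=\frac{(x-a)(b-x)}{x^2}. \tag{3}
$$

The unpolarized distribution $f_1$ counts quarks with the weight $(p_0+p_1)/p_0=2x/(a+b)$ [6]. For a function $\Phi(x,t)$ we therefore have

$$
\langle\Phi\rangle\equiv\frac1{N_q}\int f_1(x,p_T)\,\Phi\,dx\,d^2p_T=\int\langle\Phi\rangle_{ab}\,d\nu,\qquad
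\langle\Phi\rangle_{ab}=\frac2{b^2-a^2}\int_a^bx\,\Phi\,dx. \tag{4}
$$

For static quarks $\langle\Phi\rangle_{aa}=\Phi(a,0)$. Brackets always denote this average over the TMD, and a bar denotes the average over $\nu$.

Let $\boldsymbol\zeta$ be the mean polarization in the quark rest frame, and let $\mathbf n=\mathbf p/|\mathbf p|$. Linearity in $\mathbf S$, rotational symmetry and parity allow only

$$
\boldsymbol\zeta=U\,(\mathbf{nS})\,\mathbf n+V\,[\mathbf S-(\mathbf{nS})\,\mathbf n],\qquad |U|,|V|\le1,
$$

where $U$ and $V$ depend on $a,b$. The polarization four-vector is [4]

$$
mw=\left(\mathbf p\boldsymbol\zeta,\;m\boldsymbol\zeta+\frac{(\mathbf p\boldsymbol\zeta)\,\mathbf p}{p_0+m}\right).
$$

The helicity distribution counts quarks with the weight $m(w_0+w_1)/p_0$. For $\mathbf S$ along the first axis,

$$
m(w_0+w_1)=Uc\,(|\mathbf p|+p_0c)+Vm\,(1-c^2).
$$

Averaging over $c$ gives the first moment $\Delta q$, and averaging $\zeta_1$ gives the rest frame spin $\Sigma_q$:

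$$
\Delta q=\frac{N_q}3\,\overline{(U+2rV)},\qquad \Sigma_q=\frac{N_q}3\,\overline{(U+2V)}. \tag{5}
$$

Under assumption 3) we have $U=V=\Sigma_q/N_q$, so

$$
\Gamma_1=\frac12\sum_qe_q^2\,\Sigma_qR_q,\qquad R_q=\frac13+\frac23\,\bar r .
$$

This is the known relation (1). Our task is to express $\bar r$ through averages of the type (4).

*The basic identity.* Take $0\le\alpha<\beta$, put $\sigma=\alpha+\beta$, and let $F(z)={}_2F_1(-\alpha,-\beta;1;z)$. We shall prove that for $0<a<b$

$$
I\equiv\int_a^bx^{\sigma-1}F(-t^2)\,dx=\frac{a^\alpha b^\beta-a^\beta b^\alpha}{\beta-\alpha}. \tag{6}
$$

Write $A=1-a/x$ and $B=1-b/x$, so that $z\equiv-t^2=AB\le0$. With $D=a\,\partial/\partial a$ we have

$$
Dz=z-B,\qquad x\,\partial_xB=1-B,\qquad x\,\partial_xz=A+B-2z .
$$

The hypergeometric equation reads $\alpha\beta F=z(1-z)F''+[1-(1-\sigma)z]F'$. Using it, we get

$$
\begin{aligned}
(D-\alpha)(D-\beta)F&=(z-B)^2F''+(1-\sigma)(z-B)F'+\alpha\beta F\\
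&=B(A+B-2z)F''+(1-B+\sigma B)F'\\
&=x^{1-\sigma}\,\partial_x\!\left(x^\sigma BF'\right).
\end{aligned} \tag{7}
$$

At $x=a$ we have $z=0$ and $B=B_a\equiv1-b/a$. Differentiating the integral gives

$$
DI=-a^\sigma+\int_a^bx^{\sigma-1}DF\,dx,
$$

$$
D^2I=-\sigma a^\sigma+a^\sigma B_aF'(0)+\int_a^bx^{\sigma-1}D^2F\,dx .
$$

Since $B=0$ at $x=b$, Eq. (7) implies

$$
(D-\alpha)(D-\beta)I=a^\sigma B_aF'(0)+\left[x^\sigma BF'\right]_a^b=0 .
$$

Thus $I$ is a linear combination of $a^\alpha$ and $a^\beta$. The conditions $I=0$ and $DI=-b^\sigma$ at $a=b$ fix the coefficients, which proves (6).

We must still include massless quarks and justify the integration over $\nu$. For $\alpha=0$ we have $F=1$, and both steps are immediate. For $\alpha>0$, the behaviour of $F$ at infinity [12] gives $|F(-t^2)|\le C(1+t^2)^\beta$, and (3) gives $1+t^2\le2b/x$. The integrand of (6) is then bounded by $C(2b)^\beta x^{\alpha-1}$, so (6) extends to $a=0$ by dominated convergence.

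Further, $b^\alpha-a^\alpha\le\max(1,\alpha)\,b^{\alpha-1}(b-a)$, and therefore

$$
\left\langle x^{\sigma-2}|F|\right\rangle_{ab}\le{\rm const}\cdot b^{\sigma-2}.
$$

For $\sigma\ge2$ this is bounded uniformly. Hence, for every $\nu$,

$$
\left\langle x^{\sigma-2}\,{}_2F_1(-\alpha,-\beta;1;-t^2)\right\rangle=\frac2{\beta-\alpha}\int\frac{a^\alpha b^\beta-a^\beta b^\alpha}{b^2-a^2}\,d\nu,\qquad\sigma\ge2, \tag{8}
$$

with absolute convergence. At $a=b$ the integrand is understood as its limit.

*The first moment.* For $\alpha=1/2$ and $\beta=3/2$, the right side of (8) is the average of $2\sqrt{ab}/(a+b)=r$. So

$$
\bar r=\left\langle K(t^2)\right\rangle,\qquad K(s)={}_2F_1\!\left(-\tfrac12,-\tfrac32;1;-s\right)=1-\tfrac34s-\tfrac3{64}s^2+\dots \tag{9}
$$

**This proves the sum rule (2).** Under assumptions 1)–3), the unpolarized TMDs and the spin fractions $\Sigma_q$ determine $\Gamma_1$ with no further parameter.

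Only the distribution of $t$ enters (9). Let $T(s)$ be the fraction of the TMD with $t^2>s$. For given $a,b$, this condition holds between the roots $x_1<x_2$ of

$$
(1+s)x^2-(a+b)x+ab=0 .
$$

By (4), that interval has the weight $(x_2^2-x_1^2)/(b^2-a^2)$. With $u=|\mathbf p|/m=(b-a)/(2\sqrt{ab})$ we obtain

$$
T(s)=\frac1{(1+s)^2}\int_{u^2>s}\sqrt{1-\frac s{u^2}}\;d\nu\;\le\;\frac1{(1+s)^2}. \tag{10}
$$

In particular, $\tau\equiv\langle t^2\rangle=\int_0^\infty T\,ds\le1$.

The sum rule is stable against errors in $T$. Euler's integral [12] gives

$$
-K'(s)=\frac3{2\pi}\int_0^1\sqrt{\frac{(1-y)(1+sy)}y}\,dy\le\frac34\sqrt{1+s},
$$

and $R=1+\frac23\int_0^\infty K'T\,ds$. Suppose two distributions of the form (10) differ by at most $\delta\le1$ at every $s$. Their values of $R$ then differ by at most

$$
\frac12\int_0^\infty\sqrt{1+s}\,\min\!\left[\delta,(1+s)^{-2}\right]ds\le\frac43\,\delta^{1/4}.
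$$

Eq. (10) also evaluates the ratio $R_s=\Gamma_{lab}/\Gamma_{IMF}$ obtained in [2] with the original polarization vector. That ratio is the average of $r\sqrt{(p_0+p_1)/(p_0-p_1)}$, which equals $\overline{u^{-1}\arctan u}$ after integration over $c$. An integration by parts shows that

$$
\frac12\int_0^{u^2}\frac{\sqrt{1-s/u^2}}{(1+s)^{3/2}}\,ds=1-\frac1{2u}\int_0^{u^2}\frac{ds}{\sqrt{(1+s)(u^2-s)}}=1-\frac{\arctan u}u .
$$

Since $\langle(1+t^2)^{3/2}\rangle=1+\frac32\int_0^\infty\sqrt{1+s}\,T\,ds$, it follows that

$$
R_s=\frac43-\frac13\left\langle\left(1+\frac{p_T^2}{x^2M^2}\right)^{3/2}\right\rangle. \tag{11}
$$

This identity replaces the inequality $\Gamma_{lab}<\Gamma_{IMF}$ of [2].

*The distribution of effective masses.* Take $\alpha=n/2$ and $\beta=n/2+2$ in (8). For every real $n\ge0$,

$$
\int x_0^n\,d\mu(x_0)=\left\langle x^n\,{}_2F_1\!\left(-\tfrac n2,-\tfrac n2-2;1;-t^2\right)\right\rangle. \tag{12}
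$$

The case $n=2$ is the elementary covariance relation

$$
\overline{m^2}=M^2\langle x^2\rangle-3\langle p_T^2\rangle. \tag{13}
$$

The even moments can be summed. For $n=2j$ with integer $j$, the binomial theorem shows that the function averaged in (12) equals

$$
\frac1{2\pi}\int_0^{2\pi}Z^j\left(1+te^{-i\vartheta}\right)^2d\vartheta,
$$

where

$$
Z=x^2(1-te^{i\vartheta})(1+te^{-i\vartheta})=x^2(1-t^2-2it\sin\vartheta).
$$

We multiply by $\lambda^j/j!$ and sum over $j$. This is allowed because $|Z|\le(x+p_T/M)^2\le4$ and $\langle t^2\rangle\le1$. The angular integrals are Bessel functions, so for every complex $\lambda$

$$
\boxed{\;\int e^{\lambda x_0^2}\,d\mu(x_0)=\left\langle e^{\lambda x^2(1-t^2)}\left[J_0(\omega)-2tJ_1(\omega)+t^2J_2(\omega)\right]\right\rangle\;} \tag{14}
$$

with $\omega=2\lambda x^2t$. For imaginary $\lambda$ this is the Fourier transform of the distribution of $x_0^2$. **It determines the function $\mu(x_0)$ left open in [2].**

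In fact the whole measure $\nu$ is determined. If $P(a,b)$ is a symmetric polynomial, then $(b^2-a^2)P$ is a finite combination of terms $a^\alpha b^\beta-a^\beta b^\alpha$ with integers $0\le\alpha<\beta$ and $\alpha+\beta\ge2$. Hence (8) gives $\int P\,d\nu$. Symmetric polynomials separate the points of the triangle $0\le a\le b\le1$, so the Stone–Weierstrass theorem fixes $\nu$ uniquely. Under assumption 3), the complete functions $g_1(x)$ and $g_2(x)$ are then fixed as well.

*One transverse moment.* What can be said if only $\tau$ is known? Eqs. (3) and (4) give

$$
\langle1-t^2\rangle_{ab}=\frac{2ab\ln(b/a)}{b^2-a^2}=\frac{r^2}{\sqrt{1-r^2}}\ln\frac{1+\sqrt{1-r^2}}r\equiv Y(r).
$$

Substituting $\eta=\sqrt{ab}\,\xi$ in $\ln(b/a)/(b-a)=\int_0^\infty d\eta/[(\eta+a)(\eta+b)]$ yields

$$
Y(r)=\int_0^\infty\frac{r^2\,d\xi}{r(1+\xi^2)+2\xi}.
$$

The integrand is increasing and convex in $r$, and $Y(0)=0$, $Y(1)=1$. Therefore $Y(r)\le r$, and with Jensen's inequality

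$$
Y(\bar r)\le\overline{Y(r)}=1-\tau\le\bar r .
$$

In terms of $R$,

$$
\boxed{\;1-\frac23\,\tau\;\le\;R\;\le\;\frac13+\frac23\,Y^{-1}(1-\tau)\;} \tag{15}
$$

The lower bound is attained by a mixture of massless and static quarks. The upper bound is attained when all quarks have the same speed. Mixing these two cases at equal $\tau$ gives every intermediate value, so (15) is the exact range.

The length of this interval is $\frac23[r-Y(r)]$ at $r=Y^{-1}(1-\tau)$. At $r=5/13$ we have

$$
Y=\tfrac{25}{156}\ln5\simeq0.258,\qquad Y'=\tfrac{1565}{1728}\ln5-\tfrac{65}{144}\simeq1.006 .
$$

The concave function $r-Y(r)$ lies below its tangent at this point, so it is less than 0.13 on $[0,1]$. The interval (15) is thus always shorter than 0.09, compared with $2/3$ in (1).

*The collinear distribution alone.* Now suppose that only $f_1(x)$ is known, and that $\varphi(x)=f_1(x)/(xN_q)$ is continuous on $(0,1)$. On the moving quarks define $d\rho=2\,d\nu/(b^2-a^2)$. By (4), $\rho\{a<x<b\}\le\varphi(x)$ for almost all $x$, the remainder being due to static quarks. Consequently, for $y<z$,

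$$
\rho\{a<y,\;b>z\}\le\min_{y\le x\le z}\varphi(x). \tag{16}
$$

Direct integration gives

$$
\frac{b^2-a^2}2\,(1-r)=\frac{b^2-a^2}2-\sqrt{ab}\,(b-a)=\frac34\iint_{a<y<z<b}\frac{z-y}{\sqrt{yz}}\,dy\,dz .
$$

We integrate this over $\rho$. The kernel is positive, so (16) implies

$$
\boxed{\;R\ge R_{\min}=1-\frac12\iint_{0<y<z<1}\frac{z-y}{\sqrt{yz}}\,\min_{y\le x\le z}\varphi(x)\;dy\,dz\;} \tag{17}
$$

To attain this bound we use the standard decomposition of $\varphi$ into horizontal layers. For each $h>0$, the open set $\{\varphi>h\}$ is a union of disjoint intervals $(a_i(h),b_i(h))$. Put

$$
\rho=\int_0^\infty dh\sum_i\delta_{(a_i(h),\,b_i(h))}.
$$

This measure reproduces $\varphi$, and the corresponding $\nu$ has total mass $\int x\varphi\,dx=1$. Equality holds in (16), because $[y,z]$ lies in one of the intervals exactly when $h<\min_{[y,z]}\varphi$.

At the other extreme, static quarks with the mass density $f_1(x_0)/N_q$ reproduce the same $f_1(x)$ [3] and give $R=1$. By mixing the two solutions, **the exact range allowed by $f_1(x)$ is $[R_{\min},1]$.**

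Since $\int_0^z(z-y)(yz)^{-1/2}dy=4z/3$, we have $R_{\min}=1/3$ exactly when $\varphi$ is non-increasing. This includes the usual valence shapes $f_1\propto x^k(1-x)^l$ with $-1<k\le1$ and $l\ge0$. For such distributions the scaling function $F_2$ cannot improve on (1), and additional information such as $\tau$ is necessary.

*General spin states.* Let us drop assumption 3) and define $R_q$ by (2). Eq. (5) gives $\Sigma_q-\Delta q=\frac23N_q\,\overline{(1-r)V}$. Since $|V|\le1$,

$$
|\Sigma_q-\Delta q|\le N_q(1-R_q)\le\frac23\,N_q\tau_q. \tag{18}
$$

The first inequality is an equality for fully polarized quarks in the $s$-state. Thus, for any spin state, the unpolarized TMD limits the amount of spin that internal motion can hide.

*Limiting cases and data.* The two extremes provide checks.

a) For slow quarks, (10) gives $\langle t^2\rangle_{ab}=\frac23u^2-\frac8{15}u^4$ and $\langle t^4\rangle_{ab}=\frac8{15}u^4$, up to terms of order $u^6$. The series (9) then gives $1-\frac12u^2+\frac38u^4$. This agrees with $r=(1+u^2)^{-1/2}$, independently of the proof of (6).

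b) For massless quarks $T=(1+s)^{-2}$, so $\tau=1$ and $\langle(1+t^2)^{3/2}\rangle=4$. Then (15) gives $R=1/3$, as in [4], and (11) gives $R_s=0$, as in [2].

As an illustration, take $\Gamma_1=0.13$ and equal shapes for $u$ and $d$ quarks. The spin fractions of [2] require $R=0.78$, and by (15) this needs $\tau\simeq0.33$–$0.42$. The $SU(6)$ fractions require $R\simeq0.47$, which needs $\tau\simeq0.80$–$0.90$. These conditions on an unpolarized quantity take the place of the fitted slope, and they hold for every mass distribution.

Our relations also limit the model itself. For three valence quarks $\langle x^2\rangle\le\langle x\rangle\le1/3$ on average, so (13) requires $\langle p_T^2\rangle\le M^2/9\simeq0.1\ {\rm GeV}^2$. No distribution of effective masses can therefore reproduce the width of $0.25\ {\rm GeV}^2$ used in semi-inclusive phenomenology [13]. Such TMDs cannot be inserted into (2) directly.

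If the excess width comes from a convolution with an $x$-independent broadening, it can be subtracted. The second moments then add, and the intrinsic one vanishes as $x\to1$ because $p_T^2\le M^2x(1-x)$. Whether this is adequate in QCD is outside the present treatment.

## 3 Summary and conclusion

We have calculated the reduction of $\Gamma_1$ by internal quark motion without assuming a value or a distribution for the effective mass. For quarks polarized independently of their mass and momentum, the reduction factor is given exactly by the sum rule (2). The corresponding formula for the original ratio of [2] is (11). For general spin states, the same sum rule gives the bound (18).

The distribution of effective masses is determined by the unpolarized TMD through (14). With less information, the possible reduction factors fill exactly the interval (15) for a given $\langle p_T^2/x^2M^2\rangle$, and the interval $[R_{\min},1]$ of (17) for a given collinear distribution.

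Within the model, the explanation of a small $\Gamma_1$ by quark motion can thus be tested against unpolarized distributions with no adjustable mass. A comparison with experiment requires separating intrinsic from radiative transverse momentum, which we have not attempted.
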